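\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{defi}[theorem]{Definition}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Ac{\mathcal{A}}
\newcommand\Bc{\mathcal{B}}
\newcommand\Dc{\mathcal{D}}
\newcommand\Hc{\mathcal{H}}
\newcommand\Pc{\mathcal{P}}
\newcommand\Sc{\mathcal{S}}
\newcommand\chib{\chi_{\mathrm{big}}}

\title{Realizing hypergraphs of any chromatic number with unit balls,\\ and three-coloring disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for all $k$ and $m$ there is a finite point set in $\R^3$ such that in each of its $k$-colorings some unit ball contains exactly $m$ points and is monochromatic.
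Dam\'asdi and P\'alv\"olgyi proved the analogous statement for $k=3$ and disks of arbitrary radii, where it is optimal, and asked whether the number of colors is bounded in space.
We also settle the dual of their planar theorem, where the answer turns out to be different: for an absolute constant $m$, every finite family of disks can be three-colored so that each point covered by at least $m$ disks is covered by two colors.
With earlier results, this determines the number of colors needed for balls in every dimension, for equal and for arbitrary radii, in the primal and in the dual problem.
\end{abstract}

\section{Introduction}

A finite point set $\Pc$ and a finite family of sets $\Sc$ determine two hypergraphs.
The \emph{primal} one has vertex set $\Pc$ and edges $S\cap\Pc$ for $S\in\Sc$.
The \emph{dual} one has vertex set $\Sc$ and edges $\{S\in\Sc: p\in S\}$ for $p\in\Pc$.
We call $(\Pc,\Sc)$ a \emph{realization} of the first and a \emph{dual realization} of the second.
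A hypergraph is $k$-colorable if some coloring of its vertices with $k$ colors leaves no edge monochromatic.
For a class of hypergraphs, $\chib$ is the least $k$ for which there is an $m$ such that every member becomes $k$-colorable once its edges of size less than $m$ are deleted. If there is no such $k$, then $\chib=\infty$.

Dam\'asdi and P\'alv\"olgyi \cite{DP1} realized, for every $m$, an $m$-uniform hypergraph that is not three-colorable with disks.
By the Four Color Theorem, this gives $\chib=4$ for the primal hypergraphs of disks.
They noted that their construction extends to $\chib\ge d+2$ for balls in $\R^d$, and left open whether $\chib$ is finite for $d=3$.
In \cite{DP2} they proved that three colors suffice for unit disks, and asked the same finiteness question for unit balls in $\R^3$.
Our main theorem shows that no number of colors is enough, even for unit balls.

\begin{theorem}\label{thm:main}
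For all $k$ and $m$, some $m$-uniform hypergraph that is not $k$-colorable has a realization with unit balls in $\R^3$.
The points can be chosen arbitrarily close to each other, and so can the centers of the balls.
\end{theorem}

Exchanging the points with the centers gives the same result for dual realizations, and both versions carry over to $\R^d$ for $d>3$.
The proof has two steps.
First we realize the hypergraphs with axis-parallel ellipses that touch a common line.
Then we show that unit balls can imitate such ellipses.

After Theorem \ref{thm:main}, the only unknown value of $\chib$ for balls is that of the dual hypergraphs of disks, which is $3$ or $4$.
This question goes back to Keszegh \cite{K} and is posed again in \cite{DP1,KP2}.
We show that the theorem of \cite{DP1} has no dual counterpart.

\begin{theorem}\label{thm:dual}
There is an absolute constant $m$ such that every finite family of disks in the plane can be three-colored so that each point lying in at least $m$ of the disks lies in two disks of different colors.
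\end{theorem}

Equivalently, every finite $m$-fold covering of a planar set by disks splits into three parts, any two of which cover the set.
Our constant $m$ is very large, and we have not tried to optimize it.

We reduce Theorem \ref{thm:dual} to a combinatorial statement.
A family of subsets of a linearly ordered set is \emph{ABAB-free} if there are no members $A,B$ and elements $x_1<x_2<x_3<x_4$ with $x_1,x_3\in A\setminus B$ and $x_2,x_4\in B\setminus A$.
These are the families realizable with \emph{stabbed pseudo-disks} \cite{AKP}, that is, with Jordan regions that share a point and whose boundaries pairwise cross at most twice.
Keszegh and P\'alv\"olgyi \cite{KP2} showed that $\chib$ is $3$ or $4$ for their duals, and asked which.

\begin{theorem}\label{thm:abab}
The members of a finite ABAB-free family can be three-colored so that each element lying in at least five members lies in two members of different colors.
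\end{theorem}

We also obtain three results on other shapes.
The first extends Theorem \ref{thm:main}.

\begin{theorem}\label{thm:smooth}
Let $K\subset\R^3$ be a convex body whose boundary is $C^4$ and has positive Gaussian curvature everywhere.
For all $k$ and $m$, some $m$-uniform hypergraph that is not $k$-colorable has a realization with translates of $K$.
\end{theorem}

The second is the main theorem of \cite{DP2} with a constant that does not depend on the body. The existence of such a constant was asked there.

\begin{corollary}\label{cor:translates}
For every planar convex body $C$, every finite point set can be three-colored so that no translate of $C$ containing at least $65$ of the points is monochromatic.
\end{corollary}

The third shows that Theorem \ref{thm:dual} is not a topological fact, contrary to a conjecture in \cite{KP1}.

\begin{theorem}\label{thm:pseudo}
For every $m$, some $m$-uniform hypergraph that is not three-colorable has a dual realization with pseudo-disks.
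\end{theorem}

Section \ref{sec:balls} contains the proof of Theorem \ref{thm:main}.
Theorem \ref{thm:abab} is proved in Section \ref{sec:abab} and used in Section \ref{sec:disks} to prove Theorem \ref{thm:dual}.
Other shapes are treated in Section \ref{sec:other}, and Section \ref{sec:open} lists some problems.

\subsubsection*{Related results}

Pach, Tardos and T\'oth \cite{PTT} showed that $\chib>2$ for disks, and Pach and P\'alv\"olgyi \cite{PP} showed it for unit disks.
The latter result also holds in the dual setting, so Theorem \ref{thm:dual} is false for two colors.
That four colors suffice for dual hypergraphs of disks is due to Smorodinsky \cite{S}.
For unit balls in $\R^3$ the previous lower bound was $\chib\ge4$ \cite{KP1}, and it is remarked in \cite{DP2} that $\chib=\infty$ for unit balls in $\R^5$.
Table \ref{table} shows the present state; see the survey \cite{survey} for other families.

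The work closest to Theorem \ref{thm:main} is a recent paper on $\eps$-nets by Cao, Xiao and Zhao \cite{CXZ}.
They lift axis-parallel ellipses to balls in $\R^3$, and realize with balls certain systems of axis-parallel rectangles.
Since $\chib=\infty$ for rectangles \cite{CPST}, we regard the case of arbitrary radii as essentially known.
In their lifting the radius depends on the ellipse, so it does not give unit balls.
A hint that nearly identical unit balls can be much more complicated than halfspaces comes from Br\"onnimann and Devillers \cite{BD}, who showed that the union of unit balls with a common point can have quadratic complexity.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{plane} & \textbf{$\R^d$, $d\ge3$}\\ \hline
\textbf{unit balls, primal or dual} & $3$ \cite{PP,DP2} & $\infty$ (Theorem \ref{thm:main})\\ \hline
\textbf{all balls, primal} & $4$ \cite{DP1} & $\infty$ (Theorem \ref{thm:main}; cf.\ \cite{CXZ})\\ \hline
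\textbf{all balls, dual} & $3$ (\cite{PP} and Theorem \ref{thm:dual}) & $\infty$ (Theorem \ref{thm:main}; cf.\ \cite{CXZ})\\ \hline
\end{tabular}
\caption{The values of $\chib$ for Euclidean balls.}\label{table}
\end{table}

Our disks, balls and ellipses are open.
In a finite configuration we can shrink them slightly so that no point lies on a boundary, and after this small perturbations change no incidence.
For the same reason the results hold for closed sets too.
We will use the following simple reduction twice.

\begin{obs}\label{obs:two}
Suppose that a member $S$ of a family is contained in the union of at most two other members.
Given a three-coloring of the other members, we can give $S$ a color that these two do not have. Then every point of $S$ lies in two members of different colors.
\end{obs}

\section{A point set that is not $k$-colorable}\label{sec:balls}

\subsection{Iterated tree hypergraphs}

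The hypergraphs that we realize are taken from \cite{AKP,DP1}.

\begin{defi}
Let $F$ be an edge of a hypergraph $\Ac$, and let $\Bc$ be another hypergraph.
To \emph{extend $\Ac$ by $\Bc$ through $F$}, add a disjoint copy of $\Bc$ to $\Ac$, and replace $F$ by the edges $F\cup\{v\}$, one for each vertex $v$ of this copy.
\end{defi}

Let $\Hc^1(m)$ consist of a single edge with $m$ vertices.
To define $\Hc^k(m)$ for $k\ge2$, start with one vertex, the \emph{root}, which forms an edge by itself.
Then perform $m-1$ rounds. In each round, extend by $\Hc^{k-1}(m)$ through every edge that contains the root at the start of the round.
The result is $m$-uniform.

By induction on $k$, the hypergraph $\Hc^k(m)$ is not $k$-colorable.
Indeed, in a $k$-coloring without monochromatic edges, each copy of $\Hc^{k-1}(m)$ uses all $k$ colors.
So in every round we can enlarge an edge through the root by a vertex that has the color of the root, and we end with a monochromatic edge.

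\subsection{Realizing $\Hc^k(m)$ with ellipses}

A \emph{standing ellipse} with \emph{foot} $t$ is a set
\[
E(t,\alpha,\beta)=\{(x,y): (x-t)^2<\alpha y-\beta y^2\},\qquad \alpha,\beta>0.
\]
It lies above the $x$-axis, and its closure meets the axis only in $(t,0)$.
The maps $(x,y)\mapsto(ax+b,cy)$ with $a,c>0$ take standing ellipses to standing ellipses.
We consider only realizations in which all points lie above the $x$-axis and none lies on the boundary of an ellipse.
By a perturbation, we may assume that the points have distinct $x$-coordinates and that the ellipses have distinct feet.

\begin{lemma}\label{lem:extend}
If $\Ac$ and $\Bc$ have realizations with standing ellipses, then so does every extension of $\Ac$ by $\Bc$.
\end{lemma}

\begin{proof}
Suppose that we extend through the edge $F$, which is realized by $E(t,\alpha,\beta)$.
Let $U$ be the disk of radius $\eta$ around $(t,0)$.
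If $\eta$ is small, then $U$ contains no point of $\Ac$ and misses the closures of all other ellipses of $\Ac$.
Moreover, for $|t'-t|<\eta$ the ellipse $E(t',\alpha,\beta)$ also realizes $F$, with no point on its boundary.

Scale and translate the realization of $\Bc$, ellipses included, so that it lies in $U$. Let $(x_i,y_i)$ be its points.
Now multiply all $y$-coordinates in this copy by a small $c>0$, which keeps it in $U$.
If $c$ is so small that
\[
c\beta y_i<\alpha\quad\text{and}\quad c\alpha y_j<(x_i-x_j)^2\qquad\text{for all } i\ne j,
\]
then $E(x_i,\alpha,\beta)$ contains $(x_i,cy_i)$, and its closure contains no other new point.
Replace $E(t,\alpha,\beta)$ by these ellipses. They realize the edges $F\cup\{v\}$.
By the choice of $U$, the remaining ellipses of $\Ac$ contain no new point, and the ellipses of $\Bc$ contain no old point.
\end{proof}

A hypergraph with a single edge containing all vertices is clearly realizable. Hence every $\Hc^k(m)$ has a realization with standing ellipses.

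\subsection{From ellipses to unit balls}

For a point $(x,y)$ with $y>0$ put $s=1/y$. The point lies in $E(t,\alpha,\beta)$ if and only if
\begin{equation}\label{eq:Q}
Q:=s^2(x-t)^2-\alpha s+\beta
\end{equation}
is negative. In our realizations $Q$ is never zero.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Realize $\Hc^k(m)$ with standing ellipses, and let $\delta>0$ be small.
Replace each point $(x,1/s)$ by
\[
p=\bigl(\tfrac12\delta^4s^2\cos\delta x,\ \tfrac12\delta^4s^2\sin\delta x,\ \delta^2s\bigr).
\]
Replace each ellipse $E(t,\alpha,\beta)$ by the unit ball with center
\[
c=\bigl(\rho\cos\delta t,\ \rho\sin\delta t,\ \tfrac14\delta^4\alpha\bigr),
\]
where $\rho>0$ is chosen so that $|c|^2=1+\frac12\delta^6\beta$.
As $\delta\to0$, we have $\rho=1+O(\delta^6)$, and
\[
|p|^2=\delta^4s^2+O(\delta^8),\qquad
2\langle p,c\rangle=\delta^4s^2\cos(\delta(x-t))+\tfrac12\delta^6\alpha s+O(\delta^{10}).
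\]
Therefore
\[
|p-c|^2-1=\delta^4s^2\bigl(1-\cos(\delta(x-t))\bigr)-\tfrac12\delta^6\alpha s+\tfrac12\delta^6\beta+O(\delta^8)=\tfrac12\delta^6Q+O(\delta^8).
\]
There are finitely many pairs of a point and an ellipse, so for small $\delta$ the new points are distinct and all incidences are preserved.
The points tend to the origin and the centers tend to $(1,0,0)$.
\end{proof}

\section{Stabbed pseudo-disks}\label{sec:abab}

This section proves Theorem \ref{thm:abab}.
By a \emph{system of curves} we mean a finite family of continuous, piecewise linear real functions on a circle with the following properties: any two graphs are disjoint or meet in exactly two points, both of them crossings, and no two crossings have the same abscissa.
A point $x$ of the circle is \emph{generic} if it is not the abscissa of a crossing.
A \emph{top set} at a generic $x$ consists of the $j$ highest curves at $x$, for some $j$.
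The next lemma is a variant of a representation in \cite{AKP}.

\begin{lemma}\label{lem:curves}
The members of a finite ABAB-free family can be represented by a system of curves so that, for every element, the members containing it form a top set.
\end{lemma}

\begin{proof}
Let the ground set be $\{1,\dots,n\}$.
For each element $x$, rank the members in decreasing lexicographic order of their incidence vectors, read in the order $x,x-1,\dots,1,x+1,\dots,n$. Ties between equal sets are broken in a fixed way.
The members containing $x$ come first.
The relative rank of $A\ne B$ is decided by the largest element of $A\triangle B$ that is at most $x$, or by the smallest element of $A\triangle B$ if there is none.
So it changes at most twice as $x$ runs from $1$ to $n$.
If we arrange the $n$ rankings around a circle, every pair changes its order an even number of times and at most three times, hence zero times or twice.
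Join consecutive rankings by shortest sequences of adjacent transpositions, and draw the resulting wiring diagram.
\end{proof}

It remains to prove the following.

\begin{lemma}\label{lem:five}
Every system of curves has a three-coloring in which each monochromatic top set has at most four members.
\end{lemma}

\begin{proof}
We use induction on the number of curves, which we may assume to be at least five.
Suppose that $f\le\max(g,h)$ for curves $g,h$ other than $f$.
Then every top set containing $f$ contains $g$ or $h$, and we finish as in Observation \ref{obs:two}.
So we assume that
\begin{equation}\label{eq:notwo}
\text{no curve is everywhere at most the maximum of two other curves.}
\end{equation}

\subsubsection*{A planar graph}
Cut the circle at a generic point, and number the curves $f_1,\dots,f_n$ from top to bottom at this point.
For $i<j$ the set $\{f_j>f_i\}$ is an open interval, and by \eqref{eq:notwo} any two such intervals with the same $j$ intersect.
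Hence $I_j=\{f_j>\max_{i<j}f_i\}$ is a nonempty open interval for $j\ge2$.

Let $\Omega_1$ be the region below $f_1$.
For $j\ge2$, let $\Omega_j$ be the region over $I_j$ between $\max_{i<j}f_i$ and $f_j$.
Let $\Omega_0$ be the region above all curves.
These regions are connected and disjoint.
Joining two of them when their boundaries share an arc gives a simple planar graph $\Gamma$. We identify $f_j$ with the vertex $\Omega_j$.

\begin{claim}\label{cl:up}
If a curve is not the highest at a generic $x$, then one of its neighbors in $\Gamma$ is a curve that is higher at $x$.
\end{claim}

\begin{proof}
Let the curve be $f_j$.
If $j=1$ or $x\in I_j$, take the least $l>j$ with $f_l(x)>f_j(x)$. Then $\Omega_l$ lies directly above $\Omega_j$ at $x$.
Otherwise, by symmetry, let $x$ be to the left of $I_j$.
At the left end of $I_j$, the curve $f_j$ crosses the curve $f_i$ that is highest there among $f_1,\dots,f_{j-1}$.
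The regions $\Omega_i$ and $\Omega_j$ share an arc of $f_i$.
The interval $\{f_j>f_i\}$ starts at this crossing, so $f_i(x)>f_j(x)$.
\end{proof}

Thus every top set induces a connected subgraph of $\Gamma$.
Call a curve \emph{outer} if it is the highest at some generic point, and \emph{inner} otherwise.
The outer curves are the neighbors of $\Omega_0$, and by \eqref{eq:notwo} there are at least three of them.
An \emph{inner component} is a component of the subgraph induced by the inner curves. Its \emph{attachments} are the outer curves adjacent to it.
Applying Claim \ref{cl:up} to the highest curve of an inner component, we see that the whole component stays below the maximum of its attachments.
So it has at least three attachments.

Place the outer curves at the vertices of a convex polygon, in the order in which their edges leave $\Omega_0$ in a plane drawing of $\Gamma$.
Draw a segment for each edge of $\Gamma$ between outer curves, and for each inner component draw the sides of the convex hull of its attachments.
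No two of these segments cross, and none passes through the interior of one of the hulls.
Otherwise there would be four outer curves $a,b,c,d$ in this cyclic order, and disjoint paths from $a$ to $c$ and from $b$ to $d$ in $\Gamma-\Omega_0$, which planarity forbids.
We get a dissection of the polygon in which each hull is a face.
We say that the curves of an inner component \emph{belong} to the corresponding face.

\subsubsection*{The outer curves}
We build the dissection face by face, coloring the vertices and ordering them by age as they appear.
Start with one side of the polygon, and give its ends different colors.
Every face is added along one existing edge $uv$, its \emph{base}, and brings a path $u,w_1,\dots,w_t,v$ whose new vertices appear in the order $w_1,\dots,w_t$.
Each edge is the base of at most one face, and each vertex has at most two older neighbors.

If $t=1$, give $w_1$ a color different from those of $u$ and $v$.
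If $t\ge2$, take two colors that include those of $u$ and $v$.
Alternate them along $u,w_1,\dots,w_{t-1}$, and give $w_t$ the one that $v$ does not have.
The only new edge that can be monochromatic is $w_{t-1}w_t$.
So a monochromatic component of the dissection is a single vertex or such a pair.
Every face either misses a color or is a \emph{rainbow triangle}, with corners of three different colors.

\subsubsection*{The inner curves}
If a face misses a color, give this color to all curves that belong to it.
By Claim \ref{cl:up}, a top set containing one of these curves also contains a corner of the face, so it is not monochromatic.

\begin{claim}\label{cl:triangle}
Let $W$ be the set of curves belonging to a rainbow triangle, and let $R$ be its oldest corner.
We can color $W$ so that every monochromatic top set that meets $W$ contains exactly one curve of $W$, and contains a corner other than $R$.
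\end{claim}

\begin{proof}
We may assume that $W\ne\emptyset$, that $R$ is red, and that the other corners $B$ and $G$ are blue and green.
Let $X_R$ be the set where $R$ is the highest of the three corners, and define $X_B$ and $X_G$ similarly.

Each of these sets is a single arc.
Suppose that, say, $X_R$ has at least two components, and hence at least two gaps between them.
The arcs $\{B>R\}$ and $\{G>R\}$ fill the gaps, so they lie in different gaps.
For $f\in W$ the arc $\{f>R\}$ lies in one gap.
Then $f\le\max(R,B)$ or $f\le\max(R,G)$, contrary to \eqref{eq:notwo}.

Let $w$ be the common end of $X_R$ and $X_B$, and let $z$ be the common end of $X_B$ and $X_G$.
Let $N$ be the set of curves that are the highest in $W$ at some generic point of $X_R$.
Any two curves of $N$ cross in $X_R$, so they cross at most once in $X_B\cup X_G$.

Color $W\setminus N$ red. If $N$ has only one curve, call it $h_2$ and color it blue.
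Otherwise let $h_1,h_2$ be the two highest curves of $N$ at $z$, named so that $h_1(w)>h_2(w)$.
Color $h_1$ green and $h_2$ blue, and consider any other $f\in N$.
\begin{itemize}
\item If $f(w)<h_1(w)$, then $f$ is below $h_1$ at both ends of $X_B$, hence on all of $X_B$. Color $f$ blue.
\item If $f(w)>h_1(w)$, then $f$ crosses $h_2$ in $X_B$, hence stays below $h_2$ on $X_G$. Color $f$ green.
\end{itemize}

Let $E$ be a monochromatic top set at $x$ that meets $W$.
If $x\in X_R$, then $E$ contains $R$ and a curve of $N$, which is impossible.
If $x\in X_B$, then $E$ contains $B$ and is blue. Every blue curve of $W$ except $h_2$ is below the green curve $h_1$ at $x$, so $E\cap W=\{h_2\}$.
In the same way, if $x\in X_G$, then $G\in E$ and $E\cap W=\{h_1\}$.
\end{proof}

Color the curves in every rainbow triangle by Claim \ref{cl:triangle}, and let $E$ be a monochromatic top set.
Its inner curves belong to rainbow triangles, so they cannot link two different outer curves of $E$.
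As $E$ is connected in $\Gamma$, its outer curves are connected in the dissection. So they form a single vertex or a pair $w_{t-1}w_t$ as above.

Each inner curve of $E$ comes from a different rainbow triangle, in which some $v\in E$ is a corner but not the oldest one.
Either this triangle created $v$, or its base joins $v$ to an older neighbor.
If $E$ has one outer curve, there are at most three such triangles.
If $E$ has two, then neither was created by a triangle, the edge between them is not the base of a rainbow triangle, and each has only one other older neighbor. So there are at most two such triangles.
In both cases $|E|\le4$.
\end{proof}

\section{Disks of arbitrary radii}\label{sec:disks}

We now prove Theorem \ref{thm:dual}.
We split the disks into a bounded number of families in which small disks meet large ones only near the top of the latter.
In each family we join the points by a plane tree, and read off an ABAB-free order from the tree.

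\subsection{Orders from plane trees}

\begin{lemma}\label{lem:tree}
Let $\Dc$ be a finite family of bounded open convex sets in the plane such that $A\cap\partial B$ is connected or empty for all $A,B\in\Dc$.
Let $T$ be a tree drawn with non-crossing segments, and let $X$ be a set of its leaves, ordered by a walk around $T$.
For each $D\in\Dc$ let $T_D$ be a connected component of $T\cap D$.
Then the sets $X\cap T_D$ form an ABAB-free family.
\end{lemma}

\begin{proof}
Suppose that $a<b<a'<b'$ are leaves with $a,a'\in T_A\setminus T_B$ and $b,b'\in T_B\setminus T_A$.
The path from $a$ to $a'$ lies in $T_A$, and the path from $b$ to $b'$ lies in $T_B$.
Since their ends alternate, they share a point or a subpath $Z\subset T_A\cap T_B$, and the second path leaves the first on opposite sides at the two ends of $Z$.

The path from $Z$ to $a$ must leave $B$, as otherwise $a\in T_B$.
Let $x\in A\cap\partial B$ be its first point outside $B$.
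In the same way $a'$ gives a point $x'\in A\cap\partial B$, and $b,b'$ give points $y,y'\in B\cap\partial A$.
The path from $x$ to $x'$ cuts the convex region $A\cap B$ in two, with $y$ and $y'$ on different sides.
So $x,y,x',y'$ appear in this cyclic order on $\partial(A\cap B)$.
But $A\cap\partial B$ is a connected subset of this closed curve that contains $x$ and $x'$ and neither $y$ nor $y'$, a contradiction.
\end{proof}

The hypothesis clearly holds for disks.

\subsection{Splitting into upright families}

Write $c_D$ and $r_D$ for the center and radius of a disk $D$.
A \emph{cell} is a nonempty family $W$ of disks, together with a point $c_W$ and a number $r_W$, such that
\[
|c_D-c_W|\le0.01\,r_W\quad\text{and}\quad r_W\le r_D\le1.01\,r_W\qquad\text{for all } D\in W.
\]
Let $U_W$ be the union of the disks in $W$. It is connected and has diameter less than $3r_W$.
We say that a cell $W'$ is \emph{on top of} $W$ if all points of $U_{W'}$ are within distance $0.1\,r_W$ of $c_W+(0,r_W)$.
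A family of disks is \emph{upright} if it can be partitioned into cells so that whenever the unions of two cells meet, one of the cells is on top of the other.

\begin{lemma}\label{lem:split}
There is an absolute constant $M$ with the following property.
If no member of a finite family $\Dc$ of disks is contained in the union of at most two others, then $\Dc$ can be partitioned into at most $M$ families, each of which is upright after a suitable rotation.
\end{lemma}

\begin{proof}
For a unit vector $v$ put $D(v)=c_D+r_Dv$.
Say that $D\in\Dc$ \emph{leans towards} $v$ if there is another disk $A\in\Dc$ such that all points of $D\setminus A$ are closer than $0.01\,r_D$ to $D(v)$.
If $D$ leans towards $v$ and $v'$, then $|v-v'|<0.02$, as otherwise the two corresponding disks would cover $D$.
So, from a fixed finite set of unit vectors, we can choose for each $D$ a label that is within $0.03$ of every vector towards which $D$ leans.

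Let $\eta=10^{-6}$. We claim that for $A,D\in\Dc$ and unit vectors $v,v'$,
\begin{equation}\label{eq:lean}
r_D\le\eta r_A,\quad |v-v'|\le\eta,\quad |D(v)-A(v')|\le\eta r_D
\quad\Longrightarrow\quad D\text{ leans towards }v.
\end{equation}
To see this, let $D$ be the unit disk around the origin and put $a=A(v')$.
If $x\in D$ and $|x-v|\ge0.01$, then $\langle x-v,v\rangle\le-\frac12|x-v|^2\le-50\eta$. Hence
\[
\langle x-a,v'\rangle+\frac{|x-a|^2}{2r_A}\le(-50\eta+2\eta+\eta)+3\eta<0,
\]
which says that $x\in A$.

It is enough to partition the disks with one label $u$, and we rotate so that $u=(0,1)$.
For each integer $i$, group the disks with radius in $[1.01^i,1.01^{i+1})$ according to the square that contains their center in a grid of side $1.01^i/100$.
Each group $W$ is a cell, where $r_W=1.01^i$ and $c_W$ is the center of the square.
Say that $W$ \emph{blocks} another cell $W'$ if $r_W\ge r_{W'}$, their unions meet, and $W'$ is not on top of $W$.

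We show that the number of cells blocking $W'$ is bounded by an absolute constant.
For each $i$, only boundedly many of them have $r_W=1.01^i$.
So if there are sufficiently many, we can select $W_1,\dots,W_N$ among them, with $N>2\pi/\eta$, such that each term of the sequence $r_{W'},r_{W_1},\dots,r_{W_N}$ is at least $10/\eta$ times the previous one.
Choose $D_j\in W_j$ meeting $U_{W'}$.
The set $U_{W'}$ is connected, and it is not contained in $D_j$ because no disk of $\Dc$ contains another.
So it contains a boundary point $D_j(v_j)$.
There are $i<j$ with $|v_i-v_j|\le\eta$, and then \eqref{eq:lean} applies with $D=D_i$ and $A=D_j$.
Thus $D_i$ leans towards $v_i$, and $|v_i-u|\le0.03$.
It follows that $D_i(v_i)$ is within $0.05\,r_{W_i}$ of $c_{W_i}+r_{W_i}u$.
As $U_{W'}$ has diameter less than $3r_{W'}$, the cell $W'$ is on top of $W_i$, a contradiction.

Finally, take the cells in order of non-increasing $r_W$, and put each into the first class that contains no cell blocking it.
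This uses a bounded number of classes, and each class is upright.
\end{proof}

\subsection{Coloring an upright family}

\begin{lemma}\label{lem:upright}
Let $\Dc$ be a finite upright family, and let $\Pc$ be a finite set of points, none of them on the boundary of a disk.
Then $\Dc$ can be three-colored so that each point of $\Pc$ lying in at least nine disks lies in two disks of different colors.
\end{lemma}

\begin{proof}
When we discuss a cell $W$, we translate and scale so that $c_W=(0,0)$ and $r_W=1$.
Each of its disks then contains the disk of radius $0.99$ around the origin and lies in the one of radius $1.02$.
Define the \emph{apex} $o_W$, the \emph{funnel} $V_W$ and the trapezoid $Z_W$ by
\begin{gather*}
o_W=(0,-\tfrac12),\qquad V_W=\{(x,y):y=-\tfrac12+\tfrac14|x|\},\\
Z_W=\{(x,y):0.9\le y\le1.1,\ |x|\le\tfrac1{10}(y+\tfrac12)\}.
\end{gather*}
If $W'$ is on top of $W$, then $U_{W'}\subset Z_W$.
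Call a nonzero vector $(a,b)$ \emph{steep} if $b\le-|a|/4$.
The vector from the center of a disk $D\in W$ to a point of $Z_W$ has first coordinate at most $0.17$ in absolute value and second coordinate at least $0.89$.
Since $4\cdot0.17<0.89$, we get:
\begin{equation}\label{eq:steep}
\text{a steep motion inside $Z_W$ decreases the distance to the center of each $D\in W$.}
\end{equation}

We may assume that no point of $\Pc$ is on the boundary of a trapezoid.
For each $p\in\Pc$ choose two nearby points $p'$ and $p''$ that lie in the same disks and trapezoids as $p$.
Choose them in general position: their $x$-coordinates differ from each other and from those of the apices, none lies on a funnel, and no two are collinear with an apex.
As $\Dc$ is upright, there is at most one cell $W$ with $p\in U_W\setminus Z_W$.
If there is one, we \emph{attach} $p'$ to it; otherwise we discard $p'$.
Let $X$ consist of the attached points $p'$ and all the points $p''$.

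\subsubsection*{The frames}
For each cell $W$ we draw a tree $\Phi_W$, its \emph{frame}.
It consists of the part of $V_W$ with $|x|\le\frac12$ and of a path to $o_W$ from each point $p'$ attached to $W$.
If $p'$ is above $V_W$, this path is a segment.
If $p'$ is below $V_W$, it goes vertically up to $V_W$ and then along $V_W$.

The path of $p'$ stays in every $D\in W$ that contains $p'$.
Indeed, a vertical part stays below height $-0.24$, so it approaches the center of $D$, and for the other segments we can use convexity.
In particular, $\Phi_W\subset U_W$.
Also, $\Phi_W$ misses $Z_W$: the slanted sides of $Z_W$ lie on lines through $o_W$, so a segment from $p'\in U_W$ to $o_W$ can meet $Z_W$ only if $p'\in Z_W$.

Suppose that the frame of another cell $W'$ meets $U_W$.
Then $W$ is not on top of $W'$, because $\Phi_{W'}$ misses $Z_{W'}$. So $W'$ is on top of $W$. Therefore
\begin{equation}\label{eq:frames}
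\text{every frame other than $\Phi_W$ that meets $U_W$ is contained in $Z_W$.}
\end{equation}
In particular, the frames are pairwise disjoint.

\subsubsection*{The tree}
Draw a long horizontal segment, the \emph{ground}, below everything.
From each point $p''$ and from each apex, draw a vertical \emph{drop} downwards until it hits a frame or the ground.
By general position, drops do not overlap and do not hit the vertical parts of frames.
The drop from an apex ends on the ground or on a frame with a lower apex.
So the frames, the drops and the ground form a plane tree $T$, and the points of $X$ are leaves of $T$.
The path from $p''$ to the ground alternates between drops and segments leading down to apices, so it is steep throughout.

For $D\in W$, let $T_D$ be the component of $T\cap D$ that contains $o_W$.
We claim that if $p\in\Pc\cap D$, then $p'\in T_D$ or $p''\in T_D$.
If $p\notin Z_W$, then $p'$ is attached to $W$, and we have seen that $p'\in T_D$.

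If $p\in Z_W$, follow the path from $p''$ towards the ground.
By \eqref{eq:steep} it stays in $D$ up to the point $z$ where it first leaves $Z_W$.
By \eqref{eq:frames}, and since $\Phi_W$ misses $Z_W$, it leaves along a drop.
Consider the vertical segment from $z$ down to $V_W$.
Its lower end has $|x|\le0.16$, so this end lies in $\Phi_W\cap D$, and the whole segment lies in $D$.
Below $z$ the segment is outside $Z_W$, so by \eqref{eq:frames} it meets no other frame there.
Hence the drop ends at a point of $\Phi_W\cap D$, from which the path goes straight to $o_W$.
Thus $p''\in T_D$, proving the claim.

By Lemma \ref{lem:tree} the sets $X\cap T_D$ form an ABAB-free family. Color them, and with them the disks, by Theorem \ref{thm:abab}.
If $p$ lies in nine disks, then $p'$ or $p''$ lies in $T_D$ for five of them.
So this point lies in two sets $T_D$ of different colors, and the two corresponding disks contain $p$.
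\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $m=8M+1$.
For each subfamily that is the set of all disks containing some point, put one such point into $\Pc$.
Shrink the disks slightly so that no point of $\Pc$ is on a boundary.
By Observation \ref{obs:two} and induction on the number of disks, we may assume that no disk is contained in the union of at most two others.
Split the family by Lemma \ref{lem:split}, and color each part by Lemma \ref{lem:upright}.
A point of $\Pc$ that lies in $m$ disks lies in nine disks of the same part.
\end{proof}

\section{Other shapes}\label{sec:other}

\subsubsection*{Theorem \ref{thm:smooth}: smooth convex bodies in space}

The quantity $\kappa+\kappa''$ below was suggested by the curvature condition of Ma, Trudinger and Wang \cite{MTW} in optimal transport, but we need no result from that theory.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
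Let $e=(0,0,1)$ and $n(\theta)=(\cos\theta,\sin\theta,0)$.
Let $b(\theta)$ be the point of $\partial K$ with outer normal $n(\theta)$, and let $\kappa(\theta)>0$ be the normal curvature at $b(\theta)$ in direction $e$.
The function $\kappa$ is periodic and $C^2$.
After a rotation we may assume that it has a minimum at $0$, so that $\lambda=\kappa(0)+\kappa''(0)>0$.
Put $q(\varphi)=\kappa(\varphi)n(\varphi)+\kappa'(\varphi)n'(\varphi)$ and
\[
\Delta(\varphi,\theta)=\kappa(\theta)-\langle q(\varphi),n(\theta)\rangle
=\kappa(\theta)-\kappa(\varphi)\cos(\theta-\varphi)-\kappa'(\varphi)\sin(\theta-\varphi).
\]
Both $\Delta$ and $\partial_\theta\Delta$ vanish at $\theta=\varphi$, and $\partial_\theta^2\Delta\to\lambda$ as $\varphi,\theta\to0$.
Hence $\Delta(\delta x,\delta t)=\frac12\lambda\delta^2(x-t)^2+o(\delta^2)$ as $\delta\to0$.

Realize $\Hc^k(m)$ with standing ellipses.
Replace the point $(x,1/s)$ by $p=\eps se-\frac12\eps^2s^2q(\delta x)$.
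Replace the ellipse $E(t,\alpha,\beta)$ by $K+\tau$, where $\theta=\delta t$,
\[
\tau=-b(\theta)+\eps he+\eps^2\gamma n(\theta),
\]
and $h,\gamma$ are defined by $2\kappa(\theta)h=\frac12\lambda\delta^2\alpha$ and $\kappa(\theta)h^2-2\gamma=\frac12\lambda\delta^2\beta$.

Let $d$ be the signed distance from $\partial K$, negative inside $K$.
At $b(\theta)$ its gradient is $n(\theta)$, and its second derivative in direction $e$ is $\kappa(\theta)$.
So for fixed $\delta$ and $\eps\to0$,
\[
\frac{2\,d(p-\tau)}{\eps^2}\ \longrightarrow\ \kappa(\theta)(s-h)^2-s^2\langle q(\delta x),n(\theta)\rangle-2\gamma
= s^2\Delta(\delta x,\delta t)-\tfrac12\lambda\delta^2(\alpha s-\beta).
\]
The right-hand side equals $\frac12\lambda\delta^2Q+o(\delta^2)$, with $Q$ as in \eqref{eq:Q}.
Choosing first $\delta$ and then $\eps$ small enough, we preserve all incidences.
\end{proof}

\subsubsection*{Corollary \ref{cor:translates}: translates in the plane}

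\begin{proof}[Proof of Corollary \ref{cor:translates}]
Only finitely many translates matter, one for each subset that can be cut out.
Changing $C$ slightly, we may assume that it is open and that no point lies on the boundary of one of these translates.
By John's ellipsoid theorem, after an affine map $C$ contains a disk of radius $1$ and lies in a disk of radius $2$.
Divide the plane into half-open squares of side $1.4$.
A translate of $C$ meets at most $16$ squares, so if it contains $65$ points, then it contains five in one square.
We color the points of each square separately.

We have $p\in C+x$ if and only if $x\in p-C$.
For the points $p$ in one square, the sets $p-C$ have a common point $o$.
They also satisfy the hypothesis of Lemma \ref{lem:tree}.
Indeed, if $B=A+v$, then $A\cap\partial B$ consists of the rear endpoints of those chords of $B$ in direction $v$ that are longer than $|v|$, and these endpoints form an arc.
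Perturb the translation vectors $x$ into general position, and join them to $o$ by segments.
By convexity, the resulting star meets each $p-C$ in a connected set.
Lemma \ref{lem:tree} and Theorem \ref{thm:abab} now give a coloring in which no translate containing five points of the square is monochromatic.
\end{proof}

\subsubsection*{Theorem \ref{thm:pseudo}: pseudo-disks without a common point}

\begin{proof}[Proof of Theorem \ref{thm:pseudo}]
We first need a dual realization of $\Hc^2(m)$ in which every region has a boundary arc on the unbounded face.
This slightly strengthens the representation of $\Hc^2(m)$ in \cite{KP2}.
The vertices of $\Hc^2(m)$ form an $m$-ary tree, and its edges are the root-to-leaf paths and the sets $S(v)$ of children of a vertex $v$.
We add all singletons as edges, and list the edges as follows.
For a leaf $v$, the list $L(v)$ consists of the path ending at $v$.
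If $v$ has children $c_1,\dots,c_m$, then $L(v)$ is
\[
S(v),\ \{c_m\},\dots,\{c_1\},\ L(c_1),\dots,L(c_m).
\]
The full list is the singleton of the root, followed by the list of the root.

Any two vertices can be named $u$ and $w$ so that no edge containing $u$ but not $w$ lies between two edges containing $w$ but not $u$.
If $w$ is a descendant of $u$, or if $w=c_i$ and $u=c_j$ are siblings with $i<j$, this can be read off from the list.
In the remaining case we can choose the names so that the parent $v$ of $w$ is neither $u$ nor an ancestor or descendant of $u$.
Then all edges containing $w$ are in $L(v)$, and no edge in $L(v)$ contains $u$.
So the vertices, viewed as sets of edges, form an ABAB-free family.
Take the curves given by Lemma \ref{lem:curves}, make them positive by adding a constant, and draw them in polar coordinates.
Because of the singletons, each curve is the highest somewhere, so we obtain the required pseudo-disks.

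Now we follow the construction of $\Hc^3(m)$, starting from one disk for the root.
For each edge $F$ containing the root we maintain an arc $\gamma_F$, which starts at the point representing $F$ and ends outside all regions.
It crosses the boundary of each member of $F$ once, at distinct points, and meets no other boundary.
These arcs are pairwise disjoint and avoid the points representing other edges.

To extend through $F$, identify a thin neighborhood of $\gamma_F$ with a horizontal rectangle in which the boundaries of the members of $F$ are vertical segments.
Its left end lies in exactly the members of $F$, and its right end lies in no region.
Place a small copy of the above realization of $\Hc^2(m)$ in the right end.
From the outer boundary arc of each new region $D$, pull a thin finger to the left end.
We can do this so that the fingers avoid each other and the other new regions, and each finger passes through each vertical segment once.
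Then $\partial D$ crosses each old boundary at most twice, and no crossing between new regions is added.

Discard $\gamma_F$ and the point of $F$, and represent $F\cup\{D\}$ by a point in the tip of the finger of $D$.
Its arc steps out of the finger and runs alongside it back to the right end.
The new arcs have the required properties, so all extensions can be carried out.
\end{proof}

\section{Open questions}\label{sec:open}

What is the smallest $m$ in Theorem \ref{thm:dual}?
In Theorem \ref{thm:abab} the number five cannot be replaced by two, since $K_4$ is the dual of an ABAB-free hypergraph \cite{KP2}. We do not know whether three or four would do.

Does Theorem \ref{thm:dual} hold for the homothets of every planar convex body?
Our frames use that the boundary is nearly horizontal around its top point, so corners need a new idea.
By Theorem \ref{thm:pseudo}, the pseudo-disk property alone cannot give a proof.

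Finally, it would be interesting to characterize the convex bodies in $\R^3$ whose translates have finite $\chib$.
Theorem \ref{thm:smooth} excludes the smooth bodies of positive curvature.

\end{document}
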